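\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bi}{\mathbf 1}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\hd}[1]{\par\bigskip\centerline{\textbf{#1}}\nopagebreak\medskip}
\newcommand{\thm}[2]{\par\medskip\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\st}[2]{\par\smallskip\noindent(#1)\quad{\itshape #2}\par\smallskip}
\newcommand{\pf}{\textit{Proof.} }

\begin{document}
\title{Modular Lattice Varieties of Finite Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\textsc{Abstract.} We prove the finite height conjecture for modular lattices: a variety of modular lattices with only finitely many subvarieties is generated by a finite lattice. Moreover, the variety generated by a finite modular lattice has only finitely many covers, and each of them is generated by a finite lattice.
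\end{quotation}

\hd{0. Introduction}

By J\'onsson's Lemma [12], the variety generated by a finite lattice has only finitely many subvarieties. The \emph{finite height conjecture} asserted the converse: a variety of finite height in the lattice of all lattice varieties should be generated by a finite lattice (for the background see Jipsen and Rose [11]). The covering results of Gr\"atzer [5], J\'onsson [13], Hong [9] and Freese [4] agree with it, as does Wille's theorem [16] that finitely generated modular lattices of finite width are finite. Nation [15] refuted the conjecture by a non-modular example.

For modular lattices the question has, as far as we know, remained open. Locally finite modular varieties were treated by Herrmann and Nurakunov [8]. The difficulty lies with finitely generated infinite lattices, such as that of Day, Herrmann and Wille [3]: arbitrarily large finite simple lattices must be found in the variety of every one of them.

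\thm{Main Theorem}{A variety of modular lattices which contains, up to isomorphism, only finitely many finite simple lattices is generated by a finite lattice.}

In particular, the finite height conjecture holds for modular lattices. In section~7 we also deduce that the variety of a finite modular lattice has only finitely many covers, each generated by a finite lattice.

Our starting point is the gluing of lattices from intervals, due to Hall and Dilworth [6] and developed by Herrmann [7] for lattices of finite length. Here no chain condition is available. We begin with a glued chain of locally finite intervals and adjoin relative complements one at a time. Section~2 reduces everything to adjoining a complement in an interval which has length two in a finite sublattice. Sections~3--5 show that this preserves finiteness. The division into ``edges'' and ``loops'' is modelled on the reduction of matrix problems (cf.\ [2]). Section~5 borrows the argument of Fitting's Lemma and McKenzie's use of least and greatest preimages [14].

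\hd{1. The classes of a finite sublattice}

In sections 1--6, $\V$ is a variety of modular lattices whose finite simple members have at most $s$ elements, where $s\ge4$. All lattices considered belong to $\V$. The dual variety satisfies the same hypothesis, so all statements may be dualized.

We write $p+q$ and $pq$ for join and meet, $p\prec q$ for covering, and $\gen X$ for the sublattice generated by $X$. A \emph{polynomial over $A$} is a lattice term in one variable with coefficients from $A$. The variable and the coefficients have depth $0$. For the elementary theory of modular lattices see [1]. We shall often use the following facts.

\st{1}{A prime interval generates an atom of the distributive lattice of congruences. A finite lattice is a subdirect product of its simple quotients. Each of its prime intervals survives in exactly one of them, and two survive in the same one if and only if they are projective.}
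\st{2}{A lattice of finite length is finite, with a bound depending only on its length and on $s$.}
\st{3}{A locally finite lattice is a subdirect product of simple lattices with at most $s$ elements.}

Regarding (2): The simple lattice $M_{s-1}$ of length two with $s-1$ atoms is not in $\V$. Let $c$ be a coatom of an interval and $e\nleq c$ an atom. Every other atom not below $c$ lies on a line joining $e$ to an atom below $c$. Induction on the length therefore bounds the number of covers of any element. Statement (3) follows from J\'onsson's Lemma.

Let $L$ be a bounded lattice. The letters $A,A',\dots$ denote finite sublattices containing its bounds. A \emph{step} of $A$ is a full interval $[p,q]$ of $L$ with $p\prec q$ in $A$. A \emph{class} of $A$ is a homomorphism $\tau$ of $A$ onto a simple lattice, taken up to isomorphism. Its \emph{size} is $|\tau|=|\tau A|$. It \emph{occurs in} an interval $[p,q]$ with endpoints in $A$ if $\tau p\ne\tau q$. Thus every step has exactly one class.

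If $A\subseteq A'$, a class $\tau$ of $A'$ is \emph{light} over $A$ if $\tau A=\tau A'$, and \emph{heavy} otherwise. A light class restricts to a class of $A$, of which it is called a \emph{copy}.

\st{4}{Let a class $\tau$ of $A'$ occur in a step of $A$ of class $\sigma$. Then $|\tau|\ge|\sigma|$, with equality exactly if $\tau$ is light. If $\tau$ is light, it takes only two values on this step, and it occurs in no step of $A$ of another class.}

This holds because $\sigma A$ is a quotient of $\tau A$.

We call $A$ \emph{robust} if the sublattice $\bar A$ generated by all its steps is locally finite. Every step of $A'\supseteq A$ is projective in $A'$ to a subinterval of a step of $A$. Hence $A'$ is robust whenever $\gen{\bar A,A'}$ is locally finite.

For a set $\Sigma$ of classes of $A$, let $L_\Sigma$ be the union of those intervals of $L$ with endpoints in $A$ in which only classes from $\Sigma$ occur. It is a sublattice, as we show next. Its quotient obtained by collapsing the steps of all other classes is denoted by $L|\Sigma$.

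\thm{Lemma 1.1}{Let $\Sigma,\Sigma'$ be complementary sets of classes of $A$, and let $X\subseteq L_\Sigma$, $X'\subseteq L_{\Sigma'}$.

\emph{(a)} $L_\Sigma$ is a subdirect product of $L|\Sigma$ and the lattices $\tau A$ $(\tau\in\Sigma')$. Steps with class in $\Sigma$ map isomorphically onto intervals of $L|\Sigma$. The other steps remain prime in $L_\Sigma$.

\emph{(b)} If $\gen{A,X}$ and $\gen{A,X'}$ are locally finite, so is $\gen{A,X,X'}$.

\emph{(c)} $A$ is robust if and only if each class has a step $H$ with $\gen{A,H}$ locally finite. If $A$ is robust and $A'\supseteq A$, the light classes of $A'$ satisfy the corresponding condition for $A'$.

\emph{(d)} If $\gen{A,X}$ and $\gen{A,X'}$ are finite and robust, so is $\gen{A,X,X'}$.}

\pf Regarding (a): Let $\theta$ be the intersection of the kernels of the classes in $\Sigma'$. The intervals of $L$ spanned by the $\theta$-blocks are disjoint. Their union $L_\Sigma$ is a sublattice with a natural homomorphism onto $A/\theta$.

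Let $[p,q]$ be a step with class in $\Sigma'$. An element of $L_\Sigma\cap[p,q]$ lies above the least element of $q/\theta$ or below the greatest element of $p/\theta$, and so equals $q$ or $p$. Thus the congruence defining $L|\Sigma$ is a join of atoms, none contained in the kernel of $L_\Sigma\to A/\theta$. By (1) it meets this kernel trivially.

Regarding (b): We may take $X,X'$ finite. By (a), the classes in $\Sigma'$ extend to classes of $A'=\gen{A,X}$, and their steps in $A$ remain steps. Apply (a) to $A'$ and these classes. In the resulting lattice $L|\Sigma'$ each element of $X$ is identified with an element of $A$. The image of $\gen{A',X'}$ is therefore a quotient of $\gen{A,X'}$, and is finite.

Regarding (c): The first assertion follows by repeated use of (b), since steps of one class are projective in $A$. If $\tau$ is a light class of $A'$, choose its step $H$ inside a step of $A$. In $L|\{\tau\}$ the lattices $\gen{A',H}$ and $\gen{A,H}$ have the same image, so (a) applies.

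Regarding (d): A class of $\gen{A,X,X'}$ occurs in a step of $A$, say with class in $\Sigma$. Inside it, choose a step $H$ of the given class which is contained in a step of $\gen{A,X}$. Apply (b) to $X\cup H$ and $X'$, and then use (c).

\hd{2. Adjoining a relative complement}

We say that $y$ can be \emph{adjoined} to $A$ if $A\cup\{y\}$ is contained in a robust sublattice.

Let $A$ be robust, let $b\le m\le a$ in $A$, and let $x$ be a complement of $m$ in $[b,a]$. Put $I=[m,a]$ and $J=[b,m]$. For $w=(t,d)\in I\times J$, the \emph{corner}
\[ x_w=xt+d \]
is a complement of $m$ in $[d,t]$. The map $w\mapsto x_w$ embeds $I\times J$ into $L$.

If $b\prec m\prec a$ in $A$, we call $x$, together with these data, a \emph{cell over $A$}. Its \emph{upper class} $\sigma$ is the class of $I$, and its \emph{lower class} $\rho$ is that of $J$. The cell is a \emph{loop} if $\sigma=\rho$, and an \emph{edge} otherwise. It is \emph{good} if $\gen{A,x}$ is finite and robust, and \emph{bad} otherwise. It is \emph{reduced} if $A$ has no classes other than $\sigma,\rho$. The image of a cell in $L|\{\sigma,\rho\}$ is a reduced cell, its \emph{reduction}. By lemma~1.1, a cell is good if and only if its reduction is.

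Return to arbitrary $b\le m\le a$. Let $A'\supseteq A$ be robust, let $t_0\prec t$ in $A'\cap I$ and $d\prec d_0$ in $A'\cap J$, and suppose $x_{(t_0,d)},x_{(t,d_0)}\in A'$. Then $x_{(t,d)}$ is a cell over $A'$ with respect to the chain
\[ x_{(t_0,d)}\prec x_{(t_0,d_0)}\prec x_{(t,d_0)}. \]
Its classes are those of $[t_0,t]$ and $[d,d_0]$. The cells obtained in this way are the \emph{boxes} of $x$.

\thm{Theorem 2.1}{If all boxes of $x$ are good, then $x$ can be adjoined to $A$.}

\thm{Addendum 2.2}{Let $A$ be robust and $p\le q$ in $A$. Suppose that a cell over a robust $A'\supseteq A$ is good whenever its classes are those of two different steps of a maximal chain of $A'\cap[p,q]$. Then any finitely many elements of $[p,q]$ can be adjoined to $A$.}

\pf We construct robust lattices $A=A_0\subseteq A_1\subseteq\cdots$, with maximal chains in $A_j\cap I$ and $A_j\cap J$ refining their predecessors. A \emph{position} at stage $j$ is a pair of steps $[t_0,t]$, $[d,d_0]$ of these two chains. It is \emph{open} if $x_{(t,d)}\notin A_j$, and \emph{closed} otherwise. Its \emph{size} is the larger of the sizes of its two classes. It is a \emph{loop position} if these classes coincide. Subdividing a closed position gives only closed positions.

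If $x\notin A_j$, choose an open position with $[d,t]$ minimal. It determines a box $y$, and we put $A_{j+1}=\gen{A_j,y}$. We must show that the construction stops.

A class of $A_{j+1}$ which collapses one of the two steps of $y$ identifies $y$ with a specified element of $A_j$. This has two consequences. First, a class of $A_j$ has at most one copy in $A_{j+1}$, unless $y$ is a loop of that class. Second, a heavy class occurs in both steps of $y$, so by (4) its size exceeds that of the position treated.

Suppose the construction does not stop. Let $n\le s$ be the least size treated infinitely often, and discard enough initial stages that no smaller size is treated. Then every class of size at most $n$ is a copy of a class of the preceding stage. By (4) it occurs exactly once in the subdivision of each step of that class.

Attach to every class of size $n$ the number of its open loop positions. These numbers do not increase on passing to copies. Whenever a loop position of size $n$ is treated, one of them is replaced by finitely many smaller ones. By K\"onig's Lemma this happens only finitely often. Afterwards the number of open positions of size at most $n$ never increases, and it drops whenever size $n$ is treated. This is a contradiction.

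For the addendum, let $y\in[p,q]$ and $p=c_0\prec\dots\prec c_n=q$ in $A$. First adjoin all the elements $yc_i+c_{i-1}$, which lie in steps of $A$. Now $yc_i$ is a complement of $c_{i-1}$ in $[yc_{i-1},\,yc_i+c_{i-1}]$. So the theorem allows us to adjoin $yc_1,\dots,yc_n=y$ in turn. The hypothesis passes to the resulting robust lattice, so the procedure can be repeated.

\hd{3. Links and the rank of a cell}

Let $P=[p,p']$ and $Q=[q,q']$ be steps of $A$ with $p'\le q$. Elements $U,V\in L$ form a \emph{link} from $Q$ to $P$ if
\[ U(V+p')q'+q=q'\qquad\text{and}\qquad (Uq+V)p'+p=p. \]
The \emph{maps of the link} are $\delta\colon Q\to P$ and $\delta^*\colon P\to Q$, given by
\[ \delta y=(Uy+V)p'+p,\qquad \delta^*y'=U(V+y')q'+q. \]

\st{5}{$\delta y\le y'$ if and only if $y\le\delta^*y'$. Moreover $\delta(y\cdot\delta^*y')=\delta y\cdot y'$ and $\delta^*\delta y=y+\delta^*p$.}

Indeed, put $e=Uq+V+p$. Then $Q$ transposes down to $[Uq,Uq']$, the step $P$ transposes up to $[e,e+p']$, and $Uq'\le e+p'$. Under these isomorphisms $\delta$ is the join with $e$, and $\delta^*$ is the meet with $Uq'$. So (5) follows from modularity.

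Now let $x$ be a reduced edge. The \emph{triple} of a polynomial $f$ over $A$ is $(f(b),f(m),f(a))$. Note that $\sigma f(b)=\sigma f(m)$ and $\rho f(m)=\rho f(a)$, and that equations in $A$ can be checked by applying $\sigma$ and $\rho$. Call $f$ \emph{regular} if, for every subterm $g$ of $f$, the element $g(x)$ is a complement of $g(m)$ in $[g(b),g(a)]$.

\st{6}{If $f$ is regular and $(t,d)\in I\times J$, then $f(x_{(t,d)})=f(x)f(t)+f(d)$.}

For $d=b$ use induction on $f$. Only the case $f=g+h$ needs an argument. The element $g(x)g(t)+h(x)h(t)$ lies between $f(b)$ and $f(x)f(t)$, and its join with $f(m)$ is $f(t)$. By modularity it equals $f(x)f(t)$. The dual argument, applied to $xt$ in $[b,t]$, gives the general case.

\thm{Lemma 3.1}{There is a number $D$, depending only on $|A|$, with the following property. For every bad reduced edge $x$ over $A$ there are regular polynomials $u,v$ of depth at most $D$ with a common triple $(p,r,q')$, and elements $p\prec p'\le r\le q\prec q'$ of $A$, such that
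\[ u(x)\ne v(x),\qquad u(x)q=v(x)q,\qquad u(x)+p'=v(x)+p'. \]}

\pf It suffices to find regular $f,g$ of bounded depth, with the same triple, such that $f(x)\ne g(x)$. For then we choose a minimal interval $[p,q']$ of $A$ with $f(b)\le p\le f(m)\le q'\le f(a)$ and $f(x)q'+p\ne g(x)q'+p$, and put $u=fq'+p$, $v=gq'+p$.

The argument below uses only polynomials whose depth is bounded in terms of $|A|$. Assume that regular polynomials within this bound have equal values at $x$ whenever they have equal triples. We show that $x$ is good.

\emph{If $g$ is regular and $c\in A$, then $gc$ is regular.} Put $c'=cg(a)+g(b)$, $t=c'+g(m)$, $d=c'g(m)$ and $h=gt+d$. The polynomials $h$ and
\[ y\longmapsto c'h(y+m)+h(ym) \]
are regular with triple $(d,g(m),t)$, and the second has value $c'$ at $x$. So $c'=g(x)t+d$, whence $c'=g(x)c'+g(m)c'$. Transposing $[g(b),c']$ down to $[cg(b),cg(a)]$ gives $cg(a)=cg(x)+cg(m)$, as required. Dually, $g+c$ is regular.

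\emph{If $g,h$ are regular, then $gh$ is regular.} Put $e=g(b)h(a)$ and $e'=h(b)g(a)$. The regular polynomials $g\cdot h(a)+e'$ and $h\cdot g(a)+e$ have the same triple. Hence $g(x)h(a)\le h(x)g(a)+e$, and by modularity $g(x)h(a)=g(x)h(x)+e$. Since $g(m)h(a)=e+g(m)h(m)$ holds in $A$, we obtain
\[ g(a)h(a)=g(x)h(a)+g(m)h(a)=g(x)h(x)+g(m)h(m)+e. \]
The last summand is redundant, because $e=eh(a)=eh(x)+eh(m)$. So $gh$ is regular, and dually $g+h$ is regular. By induction, all polynomials of depth at most $|A|^2+2$ are regular.

Put $\nu f=(\sigma f(a),\rho f(b))$. \emph{If $h=fg$ is regular and $\nu f=\nu g$, then $f(x)=g(x)$.} Applying $\sigma$ and $\rho$ shows
\[ h(a)+f(m)=f(a),\qquad f(b)\le h(a),\qquad f(b)h(m)=h(b). \]
The first relation gives $f(x)=h(x)+f(b)$. By the other two, $f(x)$ is then a complement of $h(m)$ in $[h(b),h(a)]$. As it lies above $h(x)$, it equals $h(x)$. Likewise $g(x)=h(x)$.

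The values of $\nu$ form a sublattice $K$ of $\sigma A\times\rho A$ containing $A$, and all of them are attained at depth at most $|A|^2$. Thus $\nu f\mapsto f(x)$, for such $f$, defines a homomorphism of $K$ onto $\gen{A,x}$ fixing $A$. So $\gen{A,x}$ is finite and has only light classes. By 1.1(c) it is robust. This proves the lemma.

\medskip
For a reduced edge let $k$ be the number of pairs of regular polynomials of depth at most $D$ which have the same triple and the same value at $x$. The \emph{rank} of a reduced cell is
\[ \bigl(\min(|\sigma|,|\rho|),\ \max(|\sigma|,|\rho|),\ |A|,\ k\bigr)\ \text{ for an edge},\qquad (|\sigma|,0,0,0)\ \text{ for a loop}. \]
The rank of an arbitrary cell is that of its reduction. Ranks are ordered lexicographically. They are invariant under duality, and only finitely many occur in $\V$. The next two sections prove the following theorem by descending induction on the rank.

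\thm{Theorem 3.2}{Every cell in a member of $\V$ is good.}

\thm{Lemma 3.3}{Let $x$ be a cell over $A$ such that all cells of higher rank are good. If $x$ can be adjoined to $A$, then it is good.}

\pf Let $A'\supseteq\gen{A,x}$ be robust, and let $H$ be a step of a heavy class of $\gen{A,x}$. This class occurs in both $I$ and $J$. So by (4), every class of an extension of $A'$ which occurs in $H$ is larger than both $\sigma$ and $\rho$. By addendum~2.2, any finitely many elements of $H$ can be adjoined to $A'$. Now 1.1(c) shows that $\gen{A,x}$ is robust.

\hd{4. Cuts and sections}

In this section $x$ is a \emph{marked} cell. By this we mean that $x$ is reduced, that all cells of higher rank are good, and that, if $x$ is an edge, data $u,v,p,p',q,q'$ as in lemma~3.1 are given. The words ``light'' and ``heavy'' refer to $A$.

We define the \emph{diagonal} $\delta\colon I\to J$ of $x$ and its adjoint $\delta^*\colon J\to I$. For a loop, $\delta$ is a fixed projectivity in $A$ and $\delta^*$ is its inverse. For an edge, $u(x)$ and $v(x)$ form a link from $[q,q']$ to $[p,p']$. We transfer its maps to $I$ and $J$ by fixed projectivities in $A$. In both cases the rules (5) apply.

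\thm{Lemma 4.1}{Let $y$ be a cell over a robust $A'\supseteq A$, with upper class $\tau$ occurring in $I$ and lower class $\tau'$ occurring in $J$.

\emph{(a)} If $\tau$ or $\tau'$ is heavy, or if $x$ is a loop and $\tau\ne\tau'$, then $y$ has higher rank than $x$.

\emph{(b)} Let $x$ be an edge, $y$ a box of $x$, and $\tau,\tau'$ light. Then $A$ embeds into the image of $A'$ in the reduction of $y$. If the embedding is proper, $y$ has higher rank. Otherwise, regular polynomials remain regular for the reduction of $y$, and those with equal triples and equal values retain equal values.

\emph{(c)} Let $y$ be a box of $x$. If there are $t_1\in A'\cap I$ and $d_1\in A'\cap J$ with $\delta t_1\le d_1$, $\tau t_1=\tau a$ and $\tau'd_1=\tau'b$, then $y$ has higher rank.}

\pf Regarding (a): By (4), $|\tau|\ge|\sigma|$ and $|\tau'|\ge|\rho|$, with strict inequality for a heavy class. This settles the case $\tau\ne\tau'$. If $\tau=\tau'$, this class is heavy and hence larger than both $\sigma$ and $\rho$.

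Regarding (b): Write $y=x_{(t,d)}$. The classes $\tau,\tau'$ are copies of $\sigma,\rho$, which gives the embedding. The reduction identifies the chain of $y$ with $b,m,a$, and it identifies $t$ with $a$ and $d$ with $b$. So regularity is preserved, by (6).

Let $f,g$ be regular with equal triples, and put $t'=f(t)g(t)$, $d'=f(d)+g(d)$. By (6),
\[ f(y)t'+d'=f(x)t'+d',\qquad g(y)t'+d'=g(x)t'+d'. \tag{$*$} \]
The reduction identifies the left sides with $f(y)$ and $g(y)$. This proves the last assertion.

Regarding (c): By (a), we may assume that both classes are light. If $x$ is a loop, then $\tau d_1\ge\tau\delta t_1=\tau m$, so $\tau\ne\tau'$ and (a) applies.

Let $x$ be an edge. By (b), we may assume that the reduction of $y$ is a cell over $A$. Let $\hat t\in[q,q']$ and $\hat d\in[p,p']$ correspond to $t_1,d_1$. From $\delta t_1\le d_1$ and $u(x)\le v(x)+p'$ we get $u(x)\hat t\le v(x)+\hat d$. Thus $u(x)\hat t+\hat d$ and $v(x)\hat t+\hat d$ are comparable complements of $u(m)$ in $[\hat d,\hat t]$, and so are equal. Now use $(*)$ for $u,v$, with $t'\hat t$ and $d'+\hat d$ in place of $t',d'$. It shows that the reduction identifies $u(y)$ with $v(y)$. Hence $k$ increases.

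\medskip
Choose a sublattice $M$ of $L$ which is maximal among the locally finite sublattices containing $\bar A$. Every finite $A'$ between $A$ and $M$ is robust. An element which can be adjoined to all sufficiently large such $A'$ belongs to $M$.

For $e,e'\in M$ write $e\approx e'$ if some such $A'$ contains $e,e'$ and has no light class separating them. Light classes restrict to light classes, so $\approx$ is a congruence of $M$. It is applied to pairs componentwise.

\st{7}{If $\delta t_1\le d_1$ and $(t,d)\approx(t_1,d_1)$, then $x_{(t,d)}\in M$.}

Indeed, choose $A'$ large enough to witness these relations. The boxes of $x_{(t,d)}$ over extensions of $A'$ are boxes of $x$. They are good by 4.1(a) or 4.1(c), so theorem~2.1 applies.

Write $\bo=(m,b)$ and $\bi=(a,m)$. For $w=(t,d)\le w'=(t',d')$, a class \emph{occurs in} $[w,w']$ if it occurs in $[t,t']$ or in $[d,d']$. Put $A(w)=\gen{A,x_w}$ and $A(w,w')=\gen{A,x_w,x_{w'}}$. We call $w$ a \emph{cut} if $A(w)$ is finite and none of its classes occurs in both $[\bo,w]$ and $[w,\bi]$. For a loop this forces $d=\delta t$.

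\st{8}{If $w\le w'$ are cuts, then $A(w,w')$ is finite and robust. Each of its classes is light and occurs in just one of $[\bo,w]$, $[w,w']$, $[w',\bi]$.}

To see this, apply 1.1(a) to $A(w')$ and the set $\Sigma$ of classes occurring in $[\bo,w']$. We have $x_w\in[b,x_{w'}]\subseteq L_\Sigma$, and in $L|\Sigma$ the element $x_{w'}$ is identified with $a$. So the image of $A(w,w')$ is a quotient of $A(w)$. This gives finiteness and the assertion about occurrences. Each class now identifies each of $x_w,x_{w'}$ with $b$ or $a$. So it is light, and 1.1(c) applies.

If $t<t'$ and $d<d'$, it follows that $x_{(t',d)}$ is a box over $A(w,w')$. Its reduction is called the \emph{section} $[w,w']$. This is a cell over $A$ with steps $[t,t']$ and $[d,d']$, and its rank is at least that of $x$. If $t=t'$ or $d=d'$, then $x_{(t',d)}\in A(w,w')$. In this case the section is called \emph{trivial} and counted as good.

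\st{9}{A cut of a section is a cut of $x$.}

For such a cut $w_1$, lemma~1.1(a) represents $\gen{A(w,w'),x_{w_1}}$ as a subdirect product. The factors are the lattice $A(w_1)$ formed in the section and the simple quotients occurring in $[\bo,w]$ or $[w',\bi]$. Hence no class occurs on both sides of $w_1$.

Given a cut $w$ and a step $H$ of $A$, let $w_H\in H$ be the image of $t$ or $d$ under a projectivity in $A$ from $I$ or $J$ to $H$. Applying the classes of $A(w)$ shows that it does not depend on the projectivity. In the section $[w,w']$, the step $H$ is represented by $[w_H,w'_H]$.

\thm{Lemma 4.2}{Let $[w,w']$ be a nontrivial section. Suppose that the values of two polynomials form a link from $Q$ to $P$ for $x$ and for the sections $[\bo,w']$ and $[w,w']$. If $\gamma,\gamma^*$ are its maps for $x$, then its maps for $[w,w']$ are $y\mapsto\gamma y+w_P$ and $y'\mapsto\gamma^*y'\cdot w'_Q$. In particular, $\gamma w'_Q\le w'_P$.}

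\pf Let $f,g$ be the polynomials and $x'=x_{(t',d)}$. The maps for the section can be computed in $L$ as
\[ y\mapsto(f(x')y+g(x'))w'_P+w_P,\qquad y'\mapsto f(x')(g(x')+y')w'_Q+w_Q. \]
Let $\gamma_1,\gamma_1^*$ belong to $[\bo,w']$ and $\gamma_2,\gamma_2^*$ to $[w,w']$. Since $xt'\le x$, we have $\gamma_1y\le\gamma y$ and $\gamma_1^*y'\le\gamma^*y'$. Then $y\le\gamma_1^*\gamma_1y\le\gamma^*\gamma_1y$, whence $\gamma y=\gamma_1y$.

Since $xt'\le x'$, we likewise have $\gamma_1y+w_P\le\gamma_2y$ and $y\le\gamma_1^*(\gamma_1y+w_P)\le\gamma_2^*(\gamma_1y+w_P)$. Thus $\gamma_2y=\gamma y+w_P$. The formula for $\gamma_2^*$ follows by adjointness.

\medskip
By 4.1(b), the lemma applies to $u,v$ in every nontrivial section of an edge. For both kinds of cell we therefore obtain:

\st{10}{The diagonal of a nontrivial section $[w,w']$ is $y\mapsto\delta y+d$, with adjoint $y'\mapsto\delta^*y'\cdot t'$. Both maps are given by polynomials over $\gen{A(w,w'),x_{(t',d)}}$. If this diagonal is not constant, the section is again marked.}

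Call a pair $(t,d)$ \emph{balanced} if $t=\delta^*d$.

\thm{Lemma 4.3}{Above each balanced pair $w$ there is a least balanced cut $w\up$, and $w\up\approx w$.}

\pf Let $w=(t,d)$ be any pair with $x_w\in M$; for a loop, assume also $d=\delta t$. Let $\lambda$ be the congruence of $A(w)$ generated by $[m,t]$ and $[b,d]$. Let $w^+=(t^+,d^+)$ be the largest pair in $I\times J$, with entries in $A(w)$, which is congruent to $\bo$.

\st{11}{Each class of $A(w)$ occurring in $[\bo,w^+]$ occurs in $[\bo,w]$, and no class occurring in $[w^+,\bi]$ does. Moreover $w^+\approx w$.}

The first assertion is clear. For the second, note that $x_w$ lies above $b$ and is congruent to it. Hence every $e\in A(w)$ lies above a congruent element $e_0\in A$. If $t^+<e\le a$, then $e_0+m$ is not congruent to $m$, so $e_0+m=a$ and $e=a$. Thus $[t^+,a]$ is trivial, or is prime in $A(w)$ and not collapsed by $\lambda$. The same holds for $[d^+,m]$. Finally, by (4) no light class occurs in both $[\bo,w]$ and $[w,\bi]$. So none occurs in $[w,w^+]$.

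\st{12}{If $t\le t'$ in $I$ and $t\approx t'$, then $\delta$ agrees on $[t,t']$ with a polynomial over $M$. The dual statement holds for $\delta^*$.}

Only edges need consideration. Write $(t',m)^+=(t_1,m)$. By (11) this is a cut, with $t_1\ge t'$ and $t_1\approx t$. Dually there is a cut $(m,d_1)$ with $d_1\le\delta t$ and $d_1\approx\delta t$. By (7), $x_{(t_1,d_1)}\in M$. Now apply (10) to the section between these cuts. If this section is trivial, $\delta$ is constant on $[t,t']$. This proves (12).

Starting from the given balanced pair $w_0=w$, define
\[ w_{j+1}=(\delta^*e_j,e_j),\qquad\text{where}\quad w_j^+=(t_j^+,d_j^+),\quad e_j=d_j^++\delta t_j^+. \]
These pairs are balanced, so their corners lie in $M$ by (7). Also $w_j\le w_j^+\le w_{j+1}$. By (11) and (12), any congruence of $M$ identifying $w_j$ with $w_j^+$ identifies it with $w_{j+1}$. In particular, $w_j\approx w$ for all $j$.

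Let $\pi$ be a homomorphism of $M$ with $\pi w_{j-1}=\pi w_j$. By modularity it identifies the corners of these pairs, so $\pi A(w_{j-1})=\pi A(w_j)$. By (11), the pair $\pi w_j^+$ is determined in this image by the same rule as $w_j^+$ in $A(w_j)$. Hence $\pi w_j^+=\pi w_{j-1}^+\le\pi w_j$, and so $\pi w_j=\pi w_{j+1}$.

A simple quotient of $M$ separating $w_j$ from $w_{j+1}$ therefore separates all of $w_0,\dots,w_{j+1}$. By (3) the sequence becomes stationary. Its last term $w\up$ satisfies $(w\up)^+=w\up$, so it is a cut by (11).

Finally, let $z\ge w_j$ be a balanced cut. By 1.1(a), no class of $\gen{A(z),x_{w_j}}$ occurs on both sides of $z$. A class occurring in $[z,z+w_j^+]$ would also occur in $[\bo,w_j]$, which is impossible. So $w_j^+\le z$, and then $w_{j+1}\le z$. This proves minimality.

\thm{Lemma 4.4}{Let $w\le w'\le w''$ be cuts, with $w'$ and $w''$ balanced. If $[w,w']$ and $[w',w'']$ are good, so is $[w,w'']$.}

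\pf Write $w=(t,d)$, $w'=(t',d')$, $w''=(t'',d'')$, and put $y=x_{(t',d)}$, $y'=x_{(t'',d')}$. Apply 1.1(d) to $A(w')$, with its classes divided according to the side of $w'$ on which they occur. It shows that
\[ A'=\gen{A(w'),\ x_w,\,y,\ x_{w''},\,y'} \]
is robust. The element $x_{(t'',d)}$ is a complement of $x_{w'}$ in $[y,y']$. Each of its boxes has its upper class in $[t',t'']$ and its lower class in $[d,d']$.

For a loop, no light class occurs in both these intervals. For an edge we may assume $t'<t''$. By balance, $[w',w'']$ is then nontrivial. By (10) and (5), its diagonal is a polynomial over $A'$ with a polynomial left inverse. So each class occurring in $[t',t'']$ also occurs in $J$, and is heavy. In either case the boxes are good by 4.1(a). Theorem~2.1 and lemma~3.3 finish the proof.

\thm{Corollary 4.5}{If there is a bad cell, there is a bad marked cell with bijective diagonal.}

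\pf A bad reduced cell of maximal rank can be marked, by lemma~3.1. For a loop we are done. For an edge let $w=(t,d)=(\delta^*b,b)\up$. By (7), $x_w$ and $x_{(t,b)}$ belong to $M$, so $[\bo,w]$ is good by lemma~3.3. Hence $[w,\bi]$ is bad by lemma~4.4. Its diagonal is injective by (10) and (5).

Apply the dual argument to this section. It yields a bad section with lower end $\bo$ and surjective diagonal. By (10), that diagonal is still injective.

\hd{5. Cells with bijective diagonal}

Suppose that theorem~3.2 fails, and let $x$ be a bad marked cell with bijective diagonal. The balanced pairs are now the pairs $(z,\delta z)$, which we denote simply by $z$. Let $Z\subseteq I$ be the set of balanced cuts. From now on, sections are taken only between elements of $Z$, and we write $x_{z,z'}=xz'+\delta z$. By (10), every nontrivial section is marked and has bijective diagonal.

By lemma~4.3 and its dual, each $y\in I$ has a least upper bound $y\up$ and a greatest lower bound $y\dn$ in $Z$, and $y\dn\approx y\approx y\up$.

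\st{13}{The section $[y\dn,y\up]$ is good.}
\st{14}{If $[z,z']$ is good, any finitely many elements of the interval $[z,z']$ can be adjoined to $\gen{A(z,z'),x_{z,z'}}$. All sections inside $[z,z']$ are good.}

Statement (13) follows from (7) and lemma~3.3.

Regarding (14): We apply addendum~2.2. For a loop, the classes of two different steps of a chain in $I$ are distinct or heavy. For an edge, (10) shows that each class occurring in $[z,z']$ also occurs in $J$, and so is larger than both $\sigma$ and $\rho$. In either case the cells in question have higher rank. The second assertion follows from the first by (10) and lemma~3.3.

Fix a maximal chain $C\colon 0=c_0\prec\dots\prec c_n=1$ of $A$ through $b,m,a$. Identify each of its steps with $I$, using projectivities in $A$ and the map $\delta$. The $i$th \emph{trace} of an element $e$ is $ec_i+c_{i-1}$. It is \emph{trivial} if it equals $c_{i-1}$ or $c_i$. Comparable elements with equal traces are equal.

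\st{15}{There is a number $N$ such that, for every cell over $A$ in a member of $\V$, the values of the polynomials of depth at most $N$ form a sublattice whenever all their traces are trivial.}

Otherwise take an ultraproduct of counterexamples for $N=1,2,\dots$. In it, all elements of $\gen{A,x}$ have trivial traces. This lattice then has length $n$, and is finite by (2). So the values of some bounded depth form a sublattice in almost all factors, a contradiction.

Call the $i$th trace of a polynomial \emph{stable} if it is the bottom of the step in every nontrivial section, or the top in every nontrivial section. Traces in a section can be computed in $L$. Hence, by (9), a stable trace remains stable when $x$ is replaced by a section.

Keeping $A,b,m,a,C$ and the marking data fixed, choose our bad cell with as many stable traces of polynomials of depth at most $N+3$ as possible. Then \emph{every section with an additional stable trace of this kind is good}.

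\thm{Lemma 5.1}{All traces of polynomials of depth at most $N+2$ are stable.}

\pf The variable and the coefficients have stable traces. So a counterexample of least depth is $fg$ or $f+g$, where all traces of $f$ and $g$ are stable. For $i\le j$ let
\[ \kappa_{ij}=\text{the $j$th trace of }f(g+c_{i-1}),\qquad \mu_{ij}=\text{the $i$th trace of }fc_j+g. \]
Then $\kappa_{ii}$ and $\mu_{ii}$ are the meet and join of the $i$th traces of $f,g$, and so are stable. The traces of $fg$ and $f+g$ are the $\kappa_{1j}$ and $\mu_{in}$. Choose $i<j$ with $j-i$ minimal such that $\kappa_{ij}$ or $\mu_{ij}$ is unstable. Then $\kappa_{i+1,j}$ and $\mu_{i,j-1}$ are stable.

If $\kappa_{i+1,j}$ is the bottom of its step, so is $\kappa_{ij}$, and modularity gives $\mu_{ij}=\mu_{i,j-1}$. This contradicts our choice. Hence $\kappa_{i+1,j}$ is the top, and dually $\mu_{i,j-1}$ is the bottom. This says that $f,g$ give a link from the $j$th step to the $i$th step in every nontrivial section.

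Let $\varepsilon,\varepsilon^*\colon I\to I$ be the maps of this link for $x$. By lemma~4.2, $\varepsilon z\le z$ for $z\in Z$, and in a section $[z,z']$ we have
\[ \kappa_{ij}=\varepsilon^*z\cdot z',\qquad \mu_{ij}=\varepsilon z'+z. \]
If $\varepsilon z'\le z$, both traces are therefore stable for this section. Thus:

\st{16}{A section $[z,z']$ with $\varepsilon z'\le z$ is good.}

Fix $z\in Z$ and consider the decreasing sequence $y_l=\varepsilon^lz$. Put $z_l=(\varepsilon(y_l\dn))\up$. Then
\[ z_l\le y_l\dn\le y_l\up\qquad\text{and}\qquad z_l\le y_{l+1}\up\le y_l\up. \]
By (16), (13) and lemma~4.4, the section $[z_l,y_l\up]$ is good. By (14), so is $[y_{l+1}\up,y_l\up]$. Using (13) and lemma~4.4 again, we find that $[y_s\dn,z]$ is good.

By (14) and lemma~4.2, there is consequently a finite sublattice containing $y_0,\dots,y_s$ in which one polynomial sends $y_l$ to $y_{l+1}$ for all $l<s$. A class separating $y_{s-1}$ from $y_s$ would separate all these $s+1$ elements. This is impossible. Together with the dual argument, we have proved:

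\st{17}{For $z\in Z$, the section $[(\varepsilon^sz)\dn,z]$ is good, $\varepsilon^{s+1}z=\varepsilon^sz$, and $(\varepsilon^*)^{s+1}z=(\varepsilon^*)^sz$.}

Put $e=\varepsilon^sa$ and $e'=(\varepsilon^*)^sm$. By (17) and repeated use of (5),
\[ ee'=\varepsilon^s(\varepsilon^*)^se'=\varepsilon^se'=m. \]
Since $\varepsilon^*m\le e'$, it follows from (5) that $\varepsilon$ maps $[m,e]$ injectively into itself. So (17) gives $\varepsilon z=z$ for all $z\in Z$ below $e$.

In every nontrivial section below $e\dn$, the trace $\kappa_{ij}$ is therefore the bottom and $\mu_{ij}$ is the top. Hence $[m,e\dn]$ is good. By (17), $[e\dn,a]$ is good too. Lemma~4.4 now shows that $x$ is good, a contradiction.

\medskip
\textit{Proof of theorem 3.2.} By lemma~5.1 and (15), the lattice $B=\gen{A,x}$ is finite, and $C$ is a maximal chain in it. All steps of $C$ generate the same congruence of $B$, because $\delta$ and $\delta^*$ are polynomials over $B$. So $B$ is simple, and $I$ is one of its steps.

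Inequalities between polynomials of depth at most $N+1$ can be read off from traces of polynomials of depth at most $N+2$. Hence:

\st{18}{In every nontrivial section $[z,z']$, the sublattice generated by $A$ and $x_{z,z'}$ is isomorphic to $B$, by an isomorphism fixing $A$ and sending $x_{z,z'}$ to $x$.}

Let $Y\subseteq I$ be finite and put $F=\gen{B,Y}$. We show that $F$ is finite. Then $B$ is robust by 1.1(c), contrary to the assumption that $x$ is bad.

Regarded in $F$, the cell $x$ is still marked, with the same rank and with bijective diagonal. Its cuts are cuts in $L$. Apply lemma~4.3 and its dual \emph{in $F$}. For each $S\subseteq Y$ we obtain $p_S,q_S\in Z\cap F$ with
\[ p_S\le\prod S,\qquad q_S\ge\sum(Y\setminus S), \]
where the empty meet is $a$ and the empty join is $m$. We also obtain a sublattice $A'\supseteq A\cup Y$, robust in $F$, which contains all these elements. It can be chosen so that its light classes turn the displayed inequalities into equalities.

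\st{19}{If $p_S\nleq q_S$, then $[p_Sq_S,p_S]$ is prime in $F$ and survives under a homomorphism $h_S\colon F\to B$.}

To prove this, write $p,q$ for $p_S,q_S$. By (18) and 1.1(a), the lattices $\gen{A(p),xp}$ and $\gen{A(q),x+\delta q}$ are finite and map onto $B$. For $e\in B$, let $\beta e$ be its least preimage in the first and $\alpha e$ its greatest preimage in the second. Then $\beta$ preserves joins and $\alpha$ preserves meets. As the steps embed into the sections, we have
\[ \beta a+m=p,\qquad \alpha m\cdot a=q. \]
The pairs $(f,e)$ with $\beta e\le f\le\alpha e$ form a sublattice $R$ of $F\times B$. It contains $(c,c)$ for $c\in A$, and $(x,x)$. It also contains $(y,a)$ for $y\in S$, and $(y,m)$ for $y\in Y\setminus S$. So both projections of $R$ are onto.

The relation $\beta e\le\alpha e'$ on $B$ is thus reflexive and compatible with joins and meets. Suppose it holds for some $e\nleq e'$. Then it holds for some pair $e\succ e'$, and hence for all pairs projective to this one. As $B$ is simple, we get $\beta a\le\alpha m$. This gives $p\le q$, contrary to assumption.

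Consequently $R$ is the graph of a homomorphism $h_S$, with $h_Sp=a$ and $h_Sq=m$. Each $f\in F\cap I$ maps to $a$ or $m$, and accordingly $f\ge p$ or $f\le q$. This proves (19).

Let $\psi$ be the congruence of $F$ generated by the prime intervals in (19). By (1), it meets the intersection of the kernels of the $h_S$ trivially. It remains to show that $F/\psi$ is finite.

Let $\tau$ be a light class of $A'$ occurring in $I$, and put $S=\{y\in Y\mid\tau y=\tau a\}$. Then $\tau p_S=\tau a$ and $\tau q_S=\tau m$. So $\tau$ occurs in one of the intervals in (19), and its steps are collapsed by $\psi$. Thus all classes of the robust sublattice $A'/\psi$ of $F/\psi$ which occur in the image of $I$ are heavy.

The comparison of sizes in 4.1(a) shows that all boxes of $x/\psi$ over extensions of $A'/\psi$ have higher rank than $x$. By theorem~2.1, the lattice $F/\psi=\gen{A'/\psi,\,x/\psi}$ is finite. This completes the proof of theorem~3.2.

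\hd{6. Proof of the main theorem}

It remains to find a first robust sublattice. For this we use the $n$-distributive lattices of Huhn [10] (see also [7; section~3]). Call $n$ independent elements, strictly above a common base element, an \emph{$n$-frame} if they have a common complement in the interval which they span. Huhn's theorem states that the modular lattices without an $(n+1)$-frame form a variety, that of the \emph{$n$-distributive} lattices. For $n=1$ these are the distributive lattices.

A \emph{side} of a diamond $M_3\subseteq L$ is the interval of $L$ between its least element and one of its atoms.

\st{20}{Every member of $\V$ is $s$-distributive.}
\st{21}{If $L$ is $n$-distributive and $n\ge2$, then every side of a diamond in $L$ is $(n-1)$-distributive.}

Regarding (20): Let $a_0,\dots,a_s$ be a frame with base $o$ and common complement $c$. The ideal lattice belongs to $\V$ and has a prime interval $[e,e']$ inside $[o,a_0]$. Put $e_i=(e+c)a_i$, $e_i'=(e'+c)a_i$, $o'=\sum e_i$ and $o''=\sum e_i'$. The interval $[o',o'']$ is spanned by the independent atoms $o'+e_i'$, which have the common complement $(c+o')o''$. So it is simple of length $s+1$. By (2) it is finite, contrary to the choice of $s$.

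Regarding (21): Let $a,a',a''$ be the atoms of the diamond. Suppose that the side belonging to $a$ contains a frame $b_1,\dots,b_n$ with base $o$ and common complement $c$. For $y$ in this side put $y'=(y+a'')a'$. By modularity,
\[ b_1+o',\ \dots,\ b_n+o',\ o+b_1' \]
is an $(n+1)$-frame with base $o+o'$ and common complement $c+o'+(b_1+a')a''$. This is a contradiction.

\medskip
\textit{Proof of the main theorem.} We show by induction on $n$ that every finitely generated $n$-distributive $L\in\V$ is finite. The case $n=1$ is clear. Let $n\ge2$, and let $\theta$ be the congruence of $L$ generated by all prime intervals and all sides of diamonds.

Diamonds lift along surjections of modular lattices, so $L/\theta$ is distributive. Suppose it maps onto $\{0,1\}$. Let $p$ be the meet of the generators of $L$ sent to $1$, and $q$ the join of those sent to $0$. Each element of $L$ lies above $p$ or below $q$. Hence $[pq,p]$ is a prime interval not collapsed by $\theta$, which is absurd. So $L/\theta$ is trivial.

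By the description of congruences in modular lattices, there is now a finite chain $A$ from $0$ to $1$, each step of which is prime or projective to a subinterval of a side of a diamond. These steps are locally finite by (21) and the induction hypothesis. Their union is a locally finite sublattice, so $A$ is robust. By theorem~3.2 and addendum~2.2, the generators of $L$ can be adjoined to $A$. Thus $L$ is finite.

By (20), $\V$ is locally finite. It is therefore generated by its finitely many finite simple members, and hence by their product.

\hd{7. Heights and covers}

We now drop the standing assumption on $\V$. The part of the next proof which deals only with finite lattices belongs to the locally finite theory (cf.\ [8]), and no novelty is claimed for it.

\thm{Theorem 7.1}{For every $s\ge4$ there is a number $f(s)$ with the following property. A modular variety containing a subdirectly irreducible lattice with more than $s$ elements, finite or infinite, contains a simple lattice $S$ with $s<|S|\le f(s)$.}

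\pf We may assume that $M_{s-1}$ is not in the variety, so that the bound (2) is available. By the main theorem and J\'onsson's Lemma, the variety contains a finite simple lattice $L$ with more than $s$ elements.

Let $A_0$ be a maximal chain of $L$. As in section~2, we can reach $L$ through sublattices $A_{j+1}=\gen{A_j,x_j}$, where $x_j$ is a cell over $A_j$. The length of a simple quotient of any $A_j$ is the number of steps of $A_0$ in which it occurs. By 1.1(a), each class of $A_{j+1}$ is a copy of a class of $A_j$, or occurs only in steps belonging to the two classes of $x_j$. So the first simple quotient to appear with more than $s$ elements has length at most $2s$. Its size is bounded by (2).

\thm{Consequence 7.2}{For a variety $\V$ of modular lattices the following are equivalent:
\begin{enumerate}
\item[\emph{(i)}] $\V$ is generated by a finite lattice.
\item[\emph{(ii)}] $\V$ has only finitely many subvarieties.
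\item[\emph{(iii)}] $\V$ has finite height in the lattice of lattice varieties.
\item[\emph{(iv)}] The subvarieties of $\V$ satisfy the ascending chain condition.
\item[\emph{(v)}] $\V$ has only finitely many finite simple members, up to isomorphism.
\end{enumerate}}

\thm{Consequence 7.3}{Let $\W$ be generated by a finite modular lattice. Then $\W$ has only finitely many covers in the lattice of all lattice varieties. Each of them is generated by a finite lattice, and every variety properly containing $\W$ contains one of them. In particular, there are only finitely many modular varieties of any given finite height.}

\pf Regarding 7.2: (i)$\Rightarrow$(ii) is J\'onsson's Lemma, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is trivial. If $S_1,S_2,\dots$ are finite simple lattices of increasing size, J\'onsson's Lemma shows that the varieties generated by $S_1,\dots,S_n$ increase strictly with $n$. This gives (iv)$\Rightarrow$(v). Finally, (v)$\Rightarrow$(i) is the main theorem.

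Regarding 7.3: Let $s\ge4$ bound the sizes of the subdirectly irreducible members of $\W$. By theorem~7.1, every variety properly containing $\W$ contains either the pentagon or a simple modular lattice outside $\W$ with at most $f(s)$ elements. Adjoining one of these lattices to $\W$ gives finitely many varieties, each generated by a finite lattice. The minimal ones among them are the covers of $\W$. The last assertion follows by induction on the height.

\hd{References}

\begin{enumerate}
\item[1.] Crawley, P., Dilworth, R. P.: Algebraic Theory of Lattices. Englewood Cliffs: Prentice-Hall 1973.
\item[2.] Crawley-Boevey, W. W.: On tame algebras and bocses. Proc.\ London Math.\ Soc.\ (3) \textbf{56}, 451--483 (1988).
\item[3.] Day, A., Herrmann, C., Wille, R.: On modular lattices with four generators. Algebra Universalis \textbf{2}, 317--323 (1972).
\item[4.] Freese, R.: The structure of modular lattices of width four with applications to varieties of lattices. Mem.\ Amer.\ Math.\ Soc., no.~181 (1977).
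\item[5.] Gr\"atzer, G.: Equational classes of lattices. Duke Math.\ J. \textbf{33}, 613--622 (1966).
\item[6.] Hall, M., Dilworth, R. P.: The imbedding problem for modular lattices. Ann.\ of Math.\ \textbf{45}, 450--456 (1944).
\item[7.] Herrmann, C.: $S$-verklebte Summen von Verb\"anden. Math.\ Z. \textbf{130}, 255--274 (1973). English translation by D. R. Worley: $S$-glued sums of lattices, arXiv:2409.10738.
\item[8.] Herrmann, C., Nurakunov, A.: On locally finite modular lattice varieties of finite height. Order \textbf{24}, 31--37 (2007).
\item[9.] Hong, D. X.: Covering relations among lattice varieties. Pacific J. Math.\ \textbf{40}, 575--603 (1972).
\item[10.] Huhn, A. P.: Schwach distributive Verb\"ande I. Acta Sci.\ Math.\ (Szeged) \textbf{33}, 297--305 (1972).
\item[11.] Jipsen, P., Rose, H.: Varieties of Lattices. Lecture Notes in Mathematics 1533. Berlin: Springer 1992.
\item[12.] J\'onsson, B.: Algebras whose congruence lattices are distributive. Math.\ Scand.\ \textbf{21}, 110--121 (1967).
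\item[13.] J\'onsson, B.: Equational classes of lattices. Math.\ Scand.\ \textbf{22}, 187--196 (1968).
\item[14.] McKenzie, R.: Equational bases and nonmodular lattice varieties. Trans.\ Amer.\ Math.\ Soc.\ \textbf{174}, 1--43 (1972).
\item[15.] Nation, J. B.: A counterexample to the finite height conjecture. Order \textbf{13}, 1--9 (1996).
\item[16.] Wille, R.: Jeder endlich erzeugte, modulare Verband endlicher Weite ist endlich. Mat.\ \v Casopis \textbf{24}, 77--80 (1974).
\end{enumerate}

\end{document}
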